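\documentclass{article}
\usepackage{amssymb,amsmath,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Tax}{T^\mathrm{ax}}
\newcommand{\LW}{L_\mathrm{Weyl}}
\newcommand{\LD}{L_\mathrm{Dirac}}

\begin{document}

\title{Weyl's equation from a Lorentz invariant\\ teleparallel Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burnett and Vassiliev rewrote Weyl's Lagrangian in terms of a coframe. Their Lagrangian singles out a lightlike element of the coframe, so it is not invariant under rigid Lorentz transformations. They proposed an invariant replacement, a positive scalar times axial torsion squared, and argued that it gives Weyl's theory perturbatively. We prove that it gives Weyl's equation exactly, on any Lorentzian 4-manifold and in any electromagnetic field. The field equations transport the direction of axial torsion, measured in the coframe, along lightlike curves. If this direction is constant on an initial hypersurface, then the solution defines a solution of Weyl's equation. Conversely, every nonvanishing solution of Weyl's equation arises in this way locally, and on an open dense set if spacetime is globally hyperbolic. Examples show that neither the initial condition nor the exceptional set can be removed. We also give a version for the massive Dirac equation in dimension $1+3$.
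\end{abstract}

\section{Main result}
\label{sec:main}

Let $M$ be a connected, oriented and time-oriented 4-manifold carrying a given Lorentzian metric $g$ and a given real covector field $A$, the electromagnetic potential. No symmetry of $g$ or $A$ is assumed. All fields are smooth.

A massless 2-component spinor field $\xi$ obeys \emph{Weyl's equation}
\begin{equation}
\label{weyl}
\sigma^\alpha{}_{a\dot b}(i\nabla+A)_\alpha\xi^a=0,
\end{equation}
where the $\sigma^\alpha$ are Pauli matrices and $\nabla$ is the Levi-Civita connection. This is the Euler--Lagrange equation of
\begin{equation}
\label{weylL}
\LW(\xi;A):=\Bigl[\frac i2\bigl(\bar\xi^{\dot b}\sigma^\alpha{}_{a\dot b}\nabla_\alpha\xi^a
-\xi^a\sigma^\alpha{}_{a\dot b}\nabla_\alpha\bar\xi^{\dot b}\bigr)+A\cdot j\Bigr]*1.
\end{equation}
Here $j_\alpha:=\sigma_{\alpha a\dot b}\xi^a\bar\xi^{\dot b}$ is the \emph{current}. It is divergence-free on solutions.

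By a \emph{coframe} we mean four real covector fields $\vartheta^0,\dots,\vartheta^3$, positively oriented and with $\vartheta^0$ future-directed, such that
\[
g=o_{jk}\,\vartheta^j\otimes\vartheta^k,\qquad o_{jk}=o^{jk}:=\operatorname{diag}(1,-1,-1,-1).
\]
A Lorentz transformation $\vartheta^j\mapsto\Lambda^j{}_k\vartheta^k$ of the coframe is \emph{rigid} if $\Lambda$ is constant. The \emph{axial torsion} and the null tetrad of a coframe are
\[
\Tax:=\frac13\,o_{jk}\,\vartheta^j\wedge d\vartheta^k,\qquad
l:=\vartheta^0+\vartheta^3,\quad m:=\vartheta^1+i\vartheta^2,\quad n:=\vartheta^0-\vartheta^3.
\]

Griffiths and Newing \cite{GN} put Weyl's equation in tetrad form. The corresponding result for the Lagrangian was announced by Vassiliev \cite{V} and proved by Burnett and Vassiliev \cite[Theorems 2 and 4]{BV}. It states that if a coframe, a positive function $r$ and a spinor field are related by
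\begin{equation}
\label{corr}
r\,(l\wedge m)_{\alpha\beta}=\sigma_{\alpha\beta ab}\xi^a\xi^b,
\end{equation}
where the $\sigma_{\alpha\beta}$ are the second order Pauli matrices (see Section \ref{sec:notation}), then $j=rl$ and
\begin{equation}
\label{BVid}
\LW(\xi;0)=-\frac34\,r\,l\wedge\Tax .
\end{equation}

The right-hand side of (\ref{BVid}) gives a privileged role to $\vartheta^0+\vartheta^3$, so it changes under rigid Lorentz transformations. Burnett and Vassiliev regard this as the main issue with their model. In \cite[Section 7]{BV} they propose instead the case $A=0$ of the Lagrangian
\begin{equation}
\label{L}
L(\vartheta,s):=s\,\Bigl\|\Tax-\frac43*A\Bigr\|^2*1,
\end{equation}
whose unknowns are a coframe and a positive function $s$. It is invariant under rigid Lorentz transformations and under the conformal rescaling $\vartheta\mapsto e^h\vartheta$, $g\mapsto e^{2h}g$, $s\mapsto e^{-2h}s$. They find plane wave solutions in Minkowski space, and suggest that Weyl's Lagrangian emerges from (\ref{L}) only as an approximation near these waves.

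To our knowledge, the exact results obtained since then all freeze one element of the coframe and separate out one coordinate. Chervova and Vassiliev \cite{CV} take a product spacetime with time-independent metric, prescribe $\vartheta^0=dx^0$, assume harmonic dependence on time, and obtain a pair of stationary Weyl equations. In \cite{BCV,BV2} a Kaluza--Klein construction gives the massive Dirac equation in dimension $1+2$.

We treat (\ref{L}) without these restrictions. A \emph{solution} is a pair $(\vartheta,s)$ for which $\int L$ is stationary under all compactly supported variations of $\vartheta$ and $s$, with $g$ and $A$ fixed. Define the covector field $w$ and its frame components $w_j$ by
\begin{equation}
\label{w}
w=w_j\vartheta^j:=\frac34*\Tax-A .
\end{equation}
Suppose that $w$ vanishes nowhere. We say that the coframe is \emph{aligned} on a set $S\subset M$ if the direction $[w_0:w_1:w_2:w_3]\in\mathbb{RP}^3$ is the same at all points of $S$. This notion does not single out any element of the coframe.

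If $w$ is lightlike and the coframe is aligned on all of $M$, then after a rigid Lorentz transformation
\begin{equation}
\label{normal}
w=\lambda l
\end{equation}
for some nonvanishing real function $\lambda$. We then define the \emph{associated spinor field} $\xi$ by (\ref{corr}) with $r=s|\lambda|$. Its current is $(\operatorname{sgn}\lambda)\,sw$. A different choice of rigid transformation multiplies $\xi$ by a constant of modulus 1.

Finally, a \emph{cross-section} for a nonvanishing (co)vector field is a hypersurface which every maximal integral curve meets exactly once, and transversally. Every point has a neighbourhood in which a cross-section exists. If $M$ is globally hyperbolic, then any smooth spacelike Cauchy surface is a cross-section for every nonvanishing lightlike field \cite{BS}, \cite[Chapter 14]{ON}.

\begin{theorem}
\label{th1}
Let $\vartheta$ be a coframe for which $w$ vanishes nowhere and has a cross-section $\Sigma$, and let $s$ be a positive function. The following are equivalent.
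\begin{itemize}
\item[\rm(a)] The pair $(\vartheta,s)$ is a solution and $\vartheta$ is aligned on $\Sigma$.
\item[\rm(b)] The field $w$ is lightlike, $\vartheta$ is aligned on all of $M$, and the associated spinor field satisfies Weyl's equation (\ref{weyl}).
\end{itemize}
\end{theorem}

So the preferred lightlike element, which is built into (\ref{BVid}), is now selected by the initial data. Theorem \ref{th1} does not yet say how many Weyl fields occur, because (\ref{normal}) is a system of differential equations for the coframe. Our second result says that all nonvanishing ones do.

\begin{theorem}
\label{th2}
Let $\xi$ be a nonvanishing solution of (\ref{weyl}) whose current has a cross-section, and let $P\in M$. Then there is a coframe on $M$ satisfying $w=\lambda l$ for some real function $\lambda$, such that
\begin{itemize}
\item[\rm(a)] the open set $U:=\{\lambda\ne0\}$ is dense in $M$ and contains $P$;
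\item[\rm(b)] on $U$ the pair $(\vartheta,|\lambda|^{-1})$ is a solution with associated spinor field $\xi$.
\end{itemize}
The sign of $\lambda(P)$ can be prescribed.
\end{theorem}

Our third result shows that the initial condition in Theorem \ref{th1} and the exceptional set $M\setminus U$ in Theorem \ref{th2} are both needed.

\begin{theorem}
\label{th3}
Let $A=0$.
\begin{itemize}
\item[\rm(a)] In Minkowski space there is a smooth family of solutions with nonvanishing $w$, depending on $\kappa\in\mathbb R$, with the following properties. For $\kappa=0$ it is a plane wave of \cite{BV}. For $\kappa\ne0$ the divergence of $sw$ vanishes nowhere, so $\pm sw$ is not the current of a solution of (\ref{weyl}) on any open set.
\item[\rm(b)] On flat $\mathbb R\times\mathbb T^3$ there is a nonvanishing solution of (\ref{weyl}) which is not associated with any solution $(\vartheta,s)$ defined on the whole spacetime.
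\end{itemize}
\end{theorem}

We fix notation in Section \ref{sec:notation} and derive the field equations in Section \ref{sec:eq}. Sections \ref{sec:p1}--\ref{sec:p3} contain the proofs of the three theorems. Section \ref{sec:mass} extends part of the construction to the massive Dirac equation, and Section \ref{sec:disc} discusses consequences and limitations.

\section{Notation and conventions}
\label{sec:notation}

Our conventions are those of \cite{BV}. Vectors and covectors are identified by means of $g$. The dot product of forms is complex bilinear, $\|Q\|^2:=Q\cdot Q$, and the Hodge star is defined by
\[
Q\wedge*R=(Q\cdot R)*1,\qquad *1=\vartheta^0\wedge\vartheta^1\wedge\vartheta^2\wedge\vartheta^3 .
\]
For a covector $b$ and a 3-form $\Omega$ we have
\begin{equation}
\label{hodge}
**b=b,\qquad \|{*b}\|^2=-\|b\|^2,\qquad b\wedge\Omega=(b\cdot*\Omega)*1 .
\end{equation}
The only nonzero products in the null tetrad are $l\cdot n=2$ and $m\cdot\bar m=-2$. Also $l\wedge n\wedge m\wedge\bar m=4i*1$, and every covector expands as
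\begin{equation}
\label{expand}
2b=(n\cdot b)\,l+(l\cdot b)\,n-(\bar m\cdot b)\,m-(m\cdot b)\,\bar m .
\end{equation}

The skew spinor $\epsilon$ is normalised by $\epsilon_{12}=\epsilon^{12}=1$, and likewise for dotted indices. The second order Pauli matrices are
\[
\sigma_{\alpha\beta ac}:=\frac12\,\epsilon^{\dot b\dot d}
(\sigma_{\alpha a\dot b}\sigma_{\beta c\dot d}-\sigma_{\beta a\dot b}\sigma_{\alpha c\dot d}).
\]
Every coframe determines a spin structure and \emph{adapted} Pauli matrices
\begin{equation}
\label{adapted}
\sigma_{\alpha a\dot b}=\begin{pmatrix}l_\alpha&m_\alpha\\ \bar m_\alpha&n_\alpha\end{pmatrix}.
\end{equation}
With these matrices (\ref{corr}) reads $\xi=\pm\sqrt r\,(1,0)$. The associated spinor field is understood to belong to this spin structure.

At a point, the coframes which satisfy (\ref{corr}) with given $r$ and $\xi\ne0$ form a single orbit of the \emph{null rotations}
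\begin{equation}
\label{nullrot}
(l,\,m,\,n)\mapsto(l,\ m+fl,\ n+f\bar m+\bar fm+|f|^2l),\qquad f\in\mathbb C,
\end{equation}
see \cite[Sections 3 and 5]{BV}.

By (\ref{BVid}), (\ref{w}) and (\ref{hodge}), under the correspondence (\ref{corr}) the two Lagrangians are
\begin{align}
\label{LWw}
\LW(\xi;A)&=-r\,(l\cdot w)*1=-r\,(w_0-w_3)*1,\\
\label{Lw}
L(\vartheta,s)&=-\frac{16}9\,s\,\|w\|^2*1=-\frac{16}9\,s\,(w_0^2-w_1^2-w_2^2-w_3^2)*1 .
\end{align}

\section{The field equations}
\label{sec:eq}

Let $\tilde\vartheta^j=\Lambda^j{}_k\vartheta^k$ be a Lorentz transformation, not necessarily rigid. The definition of axial torsion gives
\begin{equation}
\label{law}
\tilde T^\mathrm{ax}-\Tax=\frac13\,o_{jk}\,\tilde\vartheta^j\wedge d\Lambda^k{}_i\wedge\vartheta^i .
\end{equation}
We need three special cases. The first two are easiest to read off from
\[
6\,\Tax=l\wedge dn+n\wedge dl-m\wedge d\bar m-\bar m\wedge dm,
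\]
keeping only the terms in which a parameter of the transformation is differentiated. For a null rotation (\ref{nullrot}) with a complex function $f$,
\begin{equation}
\label{lawnull}
\tilde T^\mathrm{ax}-\Tax=\frac13\,l\wedge(df\wedge\bar m+d\bar f\wedge m).
\end{equation}
For $(l,m,n)\mapsto(e^hl,e^{i\varphi}m,e^{-h}n)$ with real functions $h$ and $\varphi$,
\begin{equation}
\label{lawdiag}
\tilde T^\mathrm{ax}-\Tax=-\frac23\,(dh\wedge\vartheta^0\wedge\vartheta^3+d\varphi\wedge\vartheta^1\wedge\vartheta^2).
\end{equation}
The third case is a general variation of the coframe at fixed metric, $\delta\vartheta^j=F^j{}_k\vartheta^k$ with $F_{jk}:=o_{ji}F^i{}_k$ antisymmetric. Here
\begin{equation}
\label{lawinf}
\delta\Tax=-\frac13\,dF_{jk}\wedge\vartheta^j\wedge\vartheta^k .
\end{equation}

Formulae (\ref{Lw}), (\ref{hodge}) and (\ref{lawinf}) give
\[
\delta L=-\frac{16}9\,\delta s\,\|w\|^2*1+\frac89\,sw\wedge dF_{jk}\wedge\vartheta^j\wedge\vartheta^k .
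\]
Integrating by parts, we see that $(\vartheta,s)$ is a solution if and only if
\begin{equation}
\label{EL}
\|w\|^2=0,\qquad d(sw\wedge\vartheta^j\wedge\vartheta^k)=0,\quad j,k=0,1,2,3 .
\end{equation}

\section{Proof of Theorem \ref{th1}}
\label{sec:p1}

The proof has two parts. First we find a transport equation among the consequences of (\ref{EL}).

\begin{lemma}
\label{lem1}
For any solution with nonvanishing $w$, the direction $[w_0:w_1:w_2:w_3]$ is constant along each integral curve of $w$.
\end{lemma}

\noindent\textbf{Proof.}
Put $J=J_j\vartheta^j:=sw$. For each $k$ we have identically
\[
J_j\,J\wedge\vartheta^j\wedge\vartheta^k=J\wedge J\wedge\vartheta^k=0 .
\]
Apply $d$ and use the second equation in (\ref{EL}). This gives $dJ_j\wedge J\wedge\vartheta^j\wedge\vartheta^k=0$ for all $k$. A 3-form whose wedge product with every covector vanishes is zero, so
\[
dJ_j\wedge J\wedge\vartheta^j=0 .
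\]
Contracting this 3-form with the vector $J$ we get
\[
(J\cdot dJ_j)\,J\wedge\vartheta^j-\|J\|^2\,dJ_j\wedge\vartheta^j+o^{jk}J_k\,dJ_j\wedge J=0 .
\]
The third term equals $\frac12\,d\|J\|^2\wedge J$. By the first equation in (\ref{EL}), the second and third terms both vanish. As $J\ne0$, it follows that $(J\cdot dJ_j)\,\vartheta^j=cJ$ for some real function $c$, that is,
\[
J\cdot dJ_j=c\,J_j,\qquad j=0,1,2,3 .
\]
Along an integral curve the four components $J_j$ thus satisfy the same scalar linear ordinary differential equation. Hence their ratios are constant. $\square$

\medskip

Next we compare the two variational problems. The argument is modelled on the factorisation argument of \cite{CV}. Our Lagrangian does not factorise, but the obstruction vanishes to second order at aligned coframes.

\begin{lemma}
\label{lem2}
Let $w=\lambda l$ with $\lambda$ nonvanishing, let $r=s|\lambda|$, and let $\xi$ be given by (\ref{corr}). Then $(\vartheta,s)$ is a solution if and only if $\xi$ satisfies (\ref{weyl}).
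\end{lemma}

\noindent\textbf{Proof.}
By (\ref{LWw}) and (\ref{Lw}), the identity
\begin{equation}
\label{identity}
L(\vartheta,s)=\frac{16}9\,s\,\Bigl[\frac{w_0+w_3}r\,\LW(\xi;A)+(w_1^2+w_2^2)*1\Bigr]
\end{equation}
holds for all $\vartheta$, $s$ and $r$, with $\xi$ defined by (\ref{corr}). At the configuration in the lemma we have
\[
w_1=w_2=0,\qquad \LW(\xi;A)=0,\qquad s\,(w_0+w_3)/r=2\operatorname{sgn}\lambda .
\]
Vary $\vartheta$, $s$ and $r$ independently, without requiring that alignment be preserved, and let $\xi$ vary according to (\ref{corr}). Then (\ref{identity}) gives, pointwise,
\begin{equation}
\label{variation}
\delta L=\frac{32}9\,(\operatorname{sgn}\lambda)\,\delta\LW .
\end{equation}
The factor $\operatorname{sgn}\lambda$ is locally constant. So if $\xi$ satisfies (\ref{weyl}), then $(\vartheta,s)$ is a solution.

For the converse we must check that every compactly supported $\delta\xi$ is produced by a compactly supported variation of the coframe. Use the Pauli matrices adapted to the unperturbed coframe, so that $\xi=\sqrt r\,(1,0)$. The variation $\delta\xi=\sqrt r\,(a,b)$ is generated by
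\[
\begin{pmatrix}a&0\\ b&-a\end{pmatrix}\in\mathfrak{sl}(2,\mathbb C).
\]
Since (\ref{corr}) is equivariant, the corresponding infinitesimal Lorentz transformation of the coframe produces this $\delta\xi$. Hence, if $(\vartheta,s)$ is a solution, then (\ref{variation}) shows that $\xi$ is a stationary point of $\int\LW$. $\square$

\medskip

Now assume statement (a) of Theorem \ref{th1}. By (\ref{EL}) the field $w$ is lightlike. Every point of $M$ lies on an integral curve through $\Sigma$, so by Lemma \ref{lem1} the coframe is aligned on $M$. Rigid Lorentz transformations preserve $L$ and act transitively on lightlike directions, so we may assume (\ref{normal}). Lemma \ref{lem2} then gives (b). Conversely, if (b) holds, we may again assume (\ref{normal}), and Lemma \ref{lem2} gives (a). $\square$

\section{Proof of Theorem \ref{th2}}
\label{sec:p2}

Null rotations are gauge transformations for (\ref{BVid}) but not for (\ref{L}). We use them to achieve $w=\lambda l$ without changing $\xi$.

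\emph{Step 1: a starting coframe.}
Fix a timelike covector field $t$. At each point the coframes satisfying (\ref{corr}) with $r=1$ form an orbit of (\ref{nullrot}). As $l\cdot t\ne0$, exactly one of them has $m\cdot t=0$. This defines a smooth coframe on $M$ with $l=j$. Since $\xi$ solves (\ref{weyl}), we have $\LW(\xi;A)=0$, so by (\ref{LWw})
\begin{equation}
\label{lw0}
l\cdot w=0 .
\end{equation}

\emph{Step 2: the effect of a null rotation.}
Apply (\ref{nullrot}) with a complex function $f$, and let $\tilde w$ be the field (\ref{w}) of the new coframe. By (\ref{hodge}) and (\ref{lawnull}), for every covector $b$,
\[
\bigl(b\cdot(\tilde w-w)\bigr)*1=\frac14\,b\wedge l\wedge(df\wedge\bar m+d\bar f\wedge m).
\]
Take for $b$ the elements $l$, $m$, $n$ of the old tetrad, expand $df$ by (\ref{expand}), and use $l\wedge n\wedge m\wedge\bar m=4i*1$. The result is
\begin{equation}
\label{three}
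l\cdot\tilde w=l\cdot w,\quad
m\cdot\tilde w=m\cdot w+\frac i2\,l\cdot df,\quad
n\cdot\tilde w=n\cdot w-\operatorname{Im}(\bar m\cdot df).
\end{equation}
In view of (\ref{lw0}) and (\ref{expand}), we have $\tilde w=\lambda l$ if and only if
\begin{equation}
\label{transport}
l\cdot df=2i\,m\cdot w ,
\end{equation}
and in that case
\begin{equation}
\label{lambda}
2\lambda=n\cdot w-\operatorname{Im}(\bar m\cdot df).
\end{equation}

\emph{Step 3: solving (\ref{transport}).}
Let $\Sigma$ be a cross-section for $l$. The flow of $l$ maps an open subset of $\mathbb R\times\Sigma$ diffeomorphically onto $M$. Let $\pi:M\to\Sigma$ be the resulting projection. Integration along the flow gives a smooth solution $f_0$ of (\ref{transport}) on $M$, and the general solution is
\[
f=f_0+G\circ\pi,\qquad G\in C^\infty(\Sigma,\mathbb C).
\]
Denote the corresponding function (\ref{lambda}) by $\lambda_G$.

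\emph{Step 4: the choice of $G$.}
Fix a point $Q\in M$. The map $G\mapsto\lambda_G(Q)$ is a continuous real affine functional on the Fr\'echet space $C^\infty(\Sigma,\mathbb C)$. We claim that it takes every real value. Indeed, $\pi$ is a submersion whose fibres are tangent to $l$, so $d(G\circ\pi)$ can be any complex covector at $Q$ orthogonal to $l$. In particular it can be $icm$ with $c\in\mathbb R$, and then (\ref{lambda}) gives $\lambda_G(Q)=\lambda_0(Q)+c$.

It follows that the set $\{G:\lambda_G(Q)\ne0\}$ is open and dense. Also, the set of $G$ for which $\lambda_G(P)$ has the prescribed sign is open and nonempty. Let $Q$ run through a countable dense subset of $M$. By Baire's theorem there is a $G$ lying in all these sets. The coframe obtained from this $G$ satisfies (a).

On $U$ put $s=|\lambda|^{-1}$. Then $s|\lambda|=1$, and the null rotation has not changed $l\wedge m$, so the associated spinor field is $\xi$. By Lemma \ref{lem2} the pair is a solution. $\square$

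\section{Proof of Theorem \ref{th3}}
\label{sec:p3}

Let $x^0,\dots,x^3$ be Cartesian coordinates and put
\[
\bm l:=dx^0+dx^3,\qquad \bm m:=dx^1+i\,dx^2,\qquad \bm n:=dx^0-dx^3 .
\]
Consider coframes of the form
\begin{equation}
\label{ansatz}
(l,m,n)=(e^h\bm l,\ e^{i\varphi}\bm m,\ e^{-h}\bm n).
\end{equation}
For these, (\ref{lawdiag}) gives
\begin{equation}
\label{wansatz}
\frac34*\Tax=-\frac12\bigl(\partial_3\varphi\,dx^0-\partial_2h\,dx^1+\partial_1h\,dx^2+\partial_0\varphi\,dx^3\bigr).
\end{equation}

\emph{Part (a).}
Put $y:=(1-\kappa^2)x^0+(1+\kappa^2)x^3$ and take
\[
\varphi=-2y,\qquad h=\kappa\,(4x^2-y),\qquad s=\exp(2\kappa^2x^1).
\]
For $\kappa=0$ this is the plane wave of \cite[Section 7]{BV} with momentum $\bm l$. For general $\kappa$ we find
\begin{align*}
w&=\bm l+\kappa^2\bm n+\kappa\,(\bm m+\bar{\bm m}),\\
d(h+i\varphi)&=-(\kappa+2i)(\bm l-\kappa^2\bm n)-2i\kappa\,(\bm m-\bar{\bm m}),\\
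d\ln s&=\kappa^2(\bm m+\bar{\bm m}).
\end{align*}
So $w$ is a constant nonzero lightlike covector.

The 2-forms $\vartheta^j\wedge\vartheta^k$ are combinations, with constant coefficients, of
\[
e^{h+i\varphi}\,\bm l\wedge\bm m,\qquad
e^{-h-i\varphi}\,\bm n\wedge\bar{\bm m},\qquad
\bm l\wedge\bm n,\qquad \bm m\wedge\bar{\bm m}
\]
and their complex conjugates. The second equation in (\ref{EL}) therefore follows from four congruences, each of which can be read off from the formulae above:
\begin{align*}
d(\ln s+h+i\varphi)&\equiv(\kappa+2i)\,w&&\text{modulo }\bm l,\ \bm m,\\
d(\ln s-h-i\varphi)&\equiv(\kappa+2i)\,w&&\text{modulo }\bm n,\ \bar{\bm m},\\
d\ln s&\equiv\kappa\,w&&\text{modulo }\bm l,\ \bm n,\\
d\ln s&\equiv0&&\text{modulo }\bm m,\ \bar{\bm m}.
\end{align*}
Thus we have a solution. Finally, $\nabla_\alpha(sw^\alpha)=s\,w\cdot d\ln s=-4\kappa^3s$.

\emph{Part (b).}
Make $x^1$, $x^2$, $x^3$ periodic, and let $\xi$ be the constant spinor field for which the right-hand side of (\ref{corr}) is $\bm l\wedge\bm m$. It solves (\ref{weyl}). Suppose that it is associated with a solution on the whole spacetime. After a rigid transformation we then have $w=\lambda l$ and $s|\lambda|\,l\wedge m=\bm l\wedge\bm m$, with $\lambda$ nonvanishing.

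Define $h$ by $e^{-h}=s|\lambda|$. Our coframe has the same 2-form $l\wedge m$ as the coframe (\ref{ansatz}) with this $h$ and $\varphi=0$. So it is obtained from the latter by a null rotation, with a globally defined function $f$. By (\ref{wansatz}) the latter coframe has $n\cdot w=0$, and (\ref{three}) gives
\[
2\lambda=-\operatorname{Im}(\bar{\bm m}\cdot df)=\operatorname{Im}(\partial_1f-i\,\partial_2f).
\]
Hence $\lambda$ has zero integral over each 2-torus on which $x^0$ and $x^3$ are constant. This is impossible for a nonvanishing function. $\square$

\section{The massive case}
\label{sec:mass}

We write a bispinor as a pair of undotted spinors $\xi$, $\chi$. The Dirac equation with mass parameter $\pm\mu$, where $\mu>0$, is
\begin{equation}
\label{dirac}
\sigma^\alpha{}_{a\dot b}(i\nabla+A)_\alpha\xi^a=\pm\mu\,\epsilon_{\dot b\dot c}\bar\chi^{\dot c},\qquad
\sigma^\alpha{}_{a\dot b}(i\nabla+A)_\alpha\bar\chi^{\dot b}=\pm\mu\,\epsilon_{ca}\xi^c,
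\end{equation}
and its Lagrangian is
\[
\LD^\pm:=\LW(\xi;A)-\LW(\chi;-A)\mp2\mu\operatorname{Re}(\epsilon_{ab}\xi^a\chi^b)*1 .
\]

A bispinor has eight real components, whereas $(\vartheta,s)$ has seven. We therefore add a function $\beta:M\to(-\pi/2,\pi/2)$ to the unknowns, and put
\begin{gather}
\notag
u=u_j\vartheta^j:=\frac34*\Tax+*(A\wedge\vartheta^1\wedge\vartheta^2)+\frac12\,d\beta,\\
\label{Lmu}
L_\mu(\vartheta,s,\beta):=-\frac{16}9\,s\,\bigl(\|u\|^2+\mu^2\cos^2\beta\bigr)*1 .
\end{gather}
For $A=0$ this Lagrangian is invariant under rigid Lorentz transformations. With $\beta$ frozen at zero it is the Kaluza--Klein Lagrangian of Burnett, Chervova and Vassiliev \cite{BCV}. They compared it with the Dirac equation under the assumptions that $\vartheta^3=dx^3$ and that nothing depends on $x^3$.

To a triple $(\vartheta,s,\beta)$ we associate the bispinor whose components, for the Pauli matrices (\ref{adapted}), are
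\begin{equation}
\label{bispinor}
\xi=\sqrt\rho\,e^{i\beta/2}\,(1,0),\qquad \chi=\sqrt\rho\,e^{i\beta/2}\,(0,1),\qquad \rho:=s\cos\beta .
\end{equation}
This is the classical polar form of a bispinor, with $\beta$ the Yvon--Takabayasi angle \cite{Ta,He}. We have $\epsilon_{ab}\xi^a\chi^b=\rho e^{i\beta}$, and a unimodular pair of spinors determines a coframe. So (\ref{bispinor}) is a smooth bijection, with smooth inverse, between triples and bispinors with $\operatorname{Re}(\epsilon_{ab}\xi^a\chi^b)>0$, the bispinors being taken up to overall sign. The opposite inequality is covered by the substitution $\chi\mapsto-\chi$, which interchanges the two signs in (\ref{dirac}).

\begin{theorem}
\label{th4}
A triple $(\vartheta,s,\beta)$ solves the field equations of (\ref{Lmu}) and satisfies $u\wedge\vartheta^3=0$ if and only if the bispinor (\ref{bispinor}) solves one of the two Dirac equations (\ref{dirac}).
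\end{theorem}

\noindent\textbf{Proof.}
The spinor $(1,0)$ corresponds under (\ref{corr}), with $r=1$, to the tetrad $(l,m,n)$. The spinor $(0,1)$ corresponds to $(n,-\bar m,l)$. These tetrads differ by a rigid rotation, so they have the same axial torsion. Multiplying a spinor with current $j$ by $\sqrt\rho\,e^{i\beta/2}$ turns $\LW$ into $\rho\,[\LW-\frac12(j\cdot d\beta)*1]$. Hence (\ref{BVid}) gives
\[
\LD^\pm=\rho\,\Bigl[-(l-n)\cdot\Bigl(\frac34*\Tax+\frac12\,d\beta\Bigr)+(l+n)\cdot A\mp2\mu\cos\beta\Bigr]*1 .
\]
By (\ref{hodge}) we have $\vartheta^0\cdot A=-\vartheta^3\cdot*(A\wedge\vartheta^1\wedge\vartheta^2)$, so
\begin{equation}
\label{LDu}
\LD^\pm=-2\rho\,(\vartheta^3\cdot u\pm\mu\cos\beta)*1=2\rho\,(u_3\mp\mu\cos\beta)*1 .
\end{equation}
On the other hand,
\[
L_\mu=\frac{16}9\,s\,\bigl[(u_3-\mu\cos\beta)(u_3+\mu\cos\beta)-u_0^2+u_1^2+u_2^2\bigr]*1 .
\]
Comparing the two, we see that at a triple with
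\begin{equation}
\label{ualigned}
u=\pm\mu\cos\beta\ \vartheta^3
\end{equation}
all variations satisfy $\delta L_\mu=\pm\frac{16}9\,\mu\,\delta\LD^\pm$. It is therefore enough to show that each of the two conditions in the theorem implies (\ref{ualigned}), with the same sign as in (\ref{dirac}) in the second case.

Suppose that the triple is a solution with $u\wedge\vartheta^3=0$. Variation of $s$ gives $u_3^2=\mu^2\cos^2\beta$. As $\cos\beta>0$ and $M$ is connected, (\ref{ualigned}) holds with a fixed sign.

Suppose that the bispinor solves (\ref{dirac}). Variation of $\rho$ in (\ref{LDu}) gives $u_3=\pm\mu\cos\beta$. Now fix $j\in\{0,1,2\}$ and take $\delta\vartheta^3=F\vartheta^j$, $\delta\vartheta^j=o^{jj}F\vartheta^3$ (no summation), with everything else unchanged. By (\ref{lawinf}), both $\delta\Tax$ and $\delta(\vartheta^1\wedge\vartheta^2)$ contain the factor $\vartheta^3$. So $\vartheta^3\wedge*\delta u=0$, and
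\[
\delta\LD^\pm=-2\rho F\,(\vartheta^j\cdot u)*1 .
\]
As $F$ is arbitrary, $u_0=u_1=u_2=0$, which gives (\ref{ualigned}). $\square$

\medskip

Equation (\ref{ualigned}) is itself known: it is one of the two vector equations of the polar form of Dirac's theory, see for instance \cite[formula (30)]{Fa}. Its role here is to turn every Dirac solution with $\operatorname{Re}(\epsilon_{ab}\xi^a\chi^b)\ne0$ into a stationary point of the quadratic Lagrangian.

\begin{remark}
\upshape
In Theorem \ref{th4} the condition $u\wedge\vartheta^3=0$ is imposed on all of $M$, and it cannot be reduced to an initial condition. In Minkowski space take $A=0$, $\beta=0$, $s=1$ and the coframe (\ref{ansatz}) with $\varphi=-2\mu x^0$ and arbitrary $h=h(x^0,x^3)$. By (\ref{wansatz}) we have $u=\mu\,dx^3$. Then $\|u\|^2+\mu^2=0$, the divergence of $u$ is zero, and all the forms $u\wedge\vartheta^j\wedge\vartheta^k$ are closed. These are the field equations for $s$, $\beta$ and $\vartheta$ respectively. But $u\wedge\vartheta^3$ vanishes only where $h=0$, and $h$ may be supported in $\{x^0>0\}$.
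\end{remark}

\section{Discussion}
\label{sec:disc}

Theorem \ref{th1} explains why no alignment hypothesis appears in \cite{CV}. There $A=0$, $\vartheta^0=dx^0$, and the coframe depends on time only through the factor $e^{-2ip_0x^0}$ in $m$, with $p_0\ne0$. By (\ref{lawdiag}) this gives $w=w_0\vartheta^0+p_0\vartheta^3$. The equation $\|w\|^2=0$ then forces $w=p_0(\vartheta^3\pm\vartheta^0)$, so the coframe is automatically aligned. The two signs account for the two Weyl equations of \cite{CV}. By Theorem \ref{th1}, the solutions found there remain stationary points when $\vartheta^0$ is allowed to vary as well.

The identity (\ref{identity}) holds for all $g$ and $A$. Hence (\ref{variation}) remains true when these fields are varied too, the metric being varied through the coframe in the usual way. So the energy--momentum tensor and the electric current of an aligned solution are those of the associated Weyl field, multiplied by the constant $\frac{32}9\operatorname{sgn}\lambda$.

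For plane waves, the sign of $\lambda$ is the sense of rotation of the coframe, which is used in \cite{BV} to tell neutrinos from antineutrinos. Theorem \ref{th2} shows that this sign is not a local property of the spinor field, since both signs occur for every $\xi$. More generally, the free function $G$ in Section \ref{sec:p2} shows that many coframes describe the same $\xi$. A related ambiguity was found by Kopczy\'nski \cite{Ko} in the teleparallel theory of gravity whose Lagrangian contains $\|\Tax\|^2$ with a constant coefficient.

Our results have two limitations. As in \cite{BV,CV,BV2}, spinor fields with zeros are not covered. Also, we have not classified the solutions of (\ref{EL}) that are not aligned. Theorem \ref{th3} shows that such solutions exist arbitrarily close to a plane wave on any compact set. Thus the Lagrangian (\ref{L}) contains Weyl's theory exactly, as the sector selected by aligned initial data, but it has other solutions as well.

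\end{document}
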